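\documentclass{amsart}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,enumerate}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\td}{\mathinner{\ldotp\ldotp}}
\newcommand{\gl}[1]{\langle #1\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\reach}{reach}

\begin{document}

\title[Fully compressed pattern matching by return words]{Fully compressed pattern matching by return words:\\ linear time for patterns of polynomial length}
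\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressed pattern matching, straight-line programs, return words, fingerprints}

\begin{abstract}
We study pattern matching in which the text and the pattern are given by straight-line programs, of sizes $n$ and $m$, and the pattern has length $M$. Je\.z's recompression algorithm solves this problem in time $\Oh((n+m)\log M)$, provided that $M$ fits in $\Oh(1)$ machine words. For the same word size we give a Monte Carlo algorithm running in time $\Oh\bigl((n+m)\log(2+\frac{\log M}{\log(n+m)})\bigr)$.

This is the optimal $\Oh(n+m)$ whenever $M$ is polynomial in $n+m$. On a RAM with $\Theta(\log(n+m))$-bit words, these are all the instances that satisfy Je\.z's assumption. If words have $\log^{1+\varepsilon}M$ bits, the running time is $\Oh(n+m)$ for every $M$. The algorithm cuts strings at the occurrences of a nested sequence of suffixes of the pattern, and each rule of the grammar inspects only a constant number of these suffixes.
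\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Compression and straight-line programs}
A \emph{straight-line program} (SLP) is an acyclic grammar with one rule, $X\to YZ$ or $X\to a$, for each nonterminal. Its size is the number of rules. We identify a nonterminal with the string that it derives. This string can be exponentially longer than the grammar, so one wants algorithms whose cost is governed by the size of the grammar alone.

\subsubsection*{Problem statement}
In \emph{fully compressed pattern matching} (FCPM) the input is an SLP of size $n$ for a text $T$ of length $N$, and an SLP of size $m$ for a pattern $P$ of length $M$. The output is a succinct description of all occurrences of $P$ in $T$. The case $M=1$ is trivial, so we assume $M\ge2$. Note that $\log M\le m$.

\subsubsection*{Previous and related results}
Polynomial-time algorithms for FCPM were given by Karpi\'nski, Rytter and Shinohara~\cite{KRS}, by G\k{a}sieniec et al.~\cite{GKPR}, who used fingerprints, and by Miyazaki, Shinohara and Takeda~\cite{MST}. Lifshits~\cite{Lif} achieved $\Oh(n^2m)$. Je\.z~\cite{Jez} improved this to $\Oh((n+m)\log M)$ when $M$ fits in $\Oh(1)$ words, and to $\Oh((n+m)\log M\log(n+m))$ otherwise. To our knowledge this is still the best published bound. It is the one quoted by Lohrey and Natterer~\cite{LN}, who recently placed equality testing of SLPs in $\mathsf{NC}$. Linear time is known when the pattern is \emph{not} compressed: Ganardi and Gawrychowski~\cite{GG} decide whether it occurs in deterministic time $\Oh(n+M)$.

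\subsubsection*{Our results and techniques}
We prove the following.

\begin{theorem}\label{thm:main}
Let $\kappa=2+\log M/\log(n+m)$. On a word RAM with word size $w=\Omega(\log M+\log(n+m))$, an $\Oh(n)$-word representation of all occurrences of $P$ in $T$ can be computed in time
\[
\Oh\left((n+m)\left(1+\frac{\log\kappa}{\log(2+w/\log M)}\right)\right),
\]
with error probability at most $(n+m)^{-\gamma}$ for any fixed $\gamma$. In particular, the running time is
\begin{enumerate}[\upshape(i)]
\item $\Oh(n+m)$ if $M\le(n+m)^{\Oh(1)}$;
\item $\Oh(n+m)$ for every $M$, if $w\ge\log^{1+\varepsilon}M$ for a fixed $\varepsilon>0$;
\item $\Oh((n+m)\log\kappa)$ in all cases.
\end{enumerate}
The number of occurrences, and the first and the last of them, are obtained from the representation with $\Oh(n)$ operations on numbers not exceeding $N$.
\end{theorem}

The bounds (i) and (ii) are optimal, since the input has to be read. Padding the text SLP with $M^\varepsilon$ unused rules turns (i) into the bound $\Oh(n+m+M^\varepsilon)$ for any fixed $\varepsilon>0$, which should be compared with the $\Oh(n+M)$ of~\cite{GG}.

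We choose \emph{markers} $S_0,S_1,\dots,S_K$. They are suffixes of $P$, and each begins and ends with the previous one. Cutting a string at the occurrences of $S_k$ gives its description at level $k$. Two ideas account for the running time.

First, the passage from level $k$ to level $k+1$ is a search for a \emph{single} word with a short description. This search can be tabulated, even though two levels multiply the spacing of markers by a large parameter. For polynomial $M$ only $\Oh(1)$ levels are needed.

Second, a rule $X\to YZ$ need not visit all the levels. We record where each marker first and last occurs in $X$. Apart from $\Oh(1)$ levels, these records form $\Oh(1)$ ranges, each of them copied from $Y$, copied from $Z$ with a shift, or constant. The boundaries of the ranges can be found without visiting the other levels.

\begin{remark}
Theorem~\ref{thm:main} falls short of deterministic time $\Oh(n+m)$ for all $M$. Our algorithm is Monte Carlo, whereas those of~\cite{Jez,GG} are deterministic. When $M$ is superpolynomial and $w=\Theta(\log M)$, the factor $\log\kappa\le\log(2+\log M)$ remains; its only source is the data structure of Section~\ref{sec:arrays}. We do not treat the case in which $M$ does not fit in $\Oh(1)$ words.
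\end{remark}

\paragraph{Similar techniques}
Renaming pieces of the text and the pattern consistently, level by level, is the principle behind recompression~\cite{Jez} and behind data structures for dynamic strings~\cite{ABR,GKKLS}. The latter also work with the two ends of a string at every level. Return words and derived words come from symbolic dynamics, see Durand~\cite{Dur}. Porat and Porat~\cite{PP} verify geometrically growing pieces of a pattern with Karp--Rabin fingerprints~\cite{KR}. Describing the ends of a nonterminal by factors of an explicit pattern follows~\cite{Gaw,GG}, and reporting occurrences as arithmetic progressions attached to rules follows~\cite{MST,Lif}.

\subsubsection*{Computational model}
Put $g=n+m$. Letters are integers from $\{1,\dots,g^{\Oh(1)}\}$. Arithmetic (including division), shifts, Boolean operations and drawing a random word take constant time. The most and the least significant bit of a number can then be found in constant time~\cite{FWi}.

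We need one prime with $\Theta(\log(gM))$ bits. We assume that the machine holds a prime of each bit length $2^i=\Oh(w)$; these constants depend only on $w$. Alternatively, the prime can be sampled using the Miller--Rabin test, in time $\Oh(\log^2(gM)\log^2g)$. This is $\Oh(g)$ when $\log M=\Oh(g^{1/3})$, so case (i) needs no such constants.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:toy} defines the markers for explicit strings. Section~\ref{sec:slp} shows how to follow them through a rule of an SLP. Section~\ref{sec:pm} computes the markers from the compressed pattern and finds the occurrences, which already proves (i). Section~\ref{sec:arrays} gives the general bound.

\section{Toy example: explicit strings}\label{sec:toy}

Positions are numbered from $0$, and $X[i\td j)$ consists of the letters at positions $i,\dots,j-1$. An occurrence is identified with its starting position. We write $\per(X)$ for the least period of $X$, with $\per(\epsilon)=1$. Distinct occurrences of $X$ in any string are at distance at least $\per(X)$. A word is \emph{unary} if it has at most one distinct letter.

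The \emph{cut} of a concatenation $YZ$ is $c=|Y|$. An occurrence $s$ of $S$ in $YZ$ is \emph{inside $Y$} if $s+|S|\le c$, \emph{inside $Z$} if $s\ge c$, and \emph{crossing} otherwise.

\subsection{Derived words}
Let $s_0<\dots<s_r$, $r\ge0$, be all occurrences of $S$ in $X$. The strings $X[s_{i-1}\td s_i+|S|)$, $1\le i\le r$, are called \emph{blocks} (or complete return words). Their sequence, with each block treated as a letter, is the \emph{derived word} $X^S$. For example, if $S=aba$ and $X=abaababaaba$, then $X^S=uvu$ with $u=abaaba$ and $v=ababa$. Note that $X^\epsilon=X$.

For a factor $U$ of a derived word, $\gl U$ is the string obtained by gluing its blocks along their common copies of $S$. We put $\gl\epsilon=S$. Thus $\gl U$ begins and ends with $S$, and $\gl U^S=U$.

\begin{lemma}\label{lem:derived}
Let $R$ begin and end with $S$. Then $R$ occurs in $X$ at $s$ if and only if $s=s_i$ for some $i$ such that $R^S$ occurs in $X^S$ at $i$.
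\end{lemma}
\begin{proof}
The occurrences of $S$ contained in an occurrence of $R$ are consecutive among $s_0,\dots,s_r$, and the first of them is at its start. Their blocks spell $R^S$. Conversely, gluing the blocks of $R^S$ gives $R$.
\end{proof}

\subsection{Hierarchies}
Fix a parameter $B\ge8$.

\begin{definition}
A \emph{hierarchy} of height $K$ is a sequence of strings $\epsilon=S_0,S_1,\dots,S_{K+1}$ in which $S_{k+1}$ begins and ends with $S_k$, subject to the following conditions on the words $D_k=S_{k+1}^{S_k}$:
\begin{enumerate}[(H1)]
\item for $k\le K$, either $|D_k|\le B$, or $D_k$ is $a^e$, $ba^e$ or $a^eb$ for some blocks $a\ne b$;
\item for $k<K$, the number $q_k=\per(D_k)$ satisfies $4\le|D_k|\le2q_k$.
\end{enumerate}
The strings $S_0,\dots,S_K$ are the \emph{markers}. We write $X^{(k)}$ for $X^{S_k}$. The \emph{height} $h(X)$ of a string $X$ is the largest $k\le K$ such that $S_k$ occurs in $X$.
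\end{definition}

We allow $D_K=\epsilon$. Note that (H2) gives $q_k\ge2$. The definition is invariant under reversal, so each statement about hierarchies has a mirror image. Let $\pi_k=\per(S_k)$.

\begin{lemma}\label{lem:spacing}
We have $\pi_{k+1}\ge q_k\pi_k\ge2\pi_k$ for $k<K$, and $|S_k|\le4\pi_k$ for $k\le K$. Consequently, in any concatenation $YZ$:
\begin{enumerate}[\upshape(a)]
\item each marker has at most $4$ crossing occurrences;
\item for $k<K$, each occurrence of $S_{k+1}$ contains a non-crossing occurrence of $S_k$;
\item $h(YZ)\le\max(h(Y),h(Z))+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=\pi_{k+1}$ and $X=S_{k+1}[0\td\delta)\,S_{k+1}$. Then $S_{k+1}$ occurs in $X$ at $0$ and at $\delta$. Let $0=s_0<s_1<\cdots$ be the occurrences of $S_k$ in $X$. By Lemma~\ref{lem:derived}, $D_k$ occurs in $X^{(k)}$ at $0$ and at some $i>0$ with $s_i=\delta$. Hence $i\ge q_k$ and $\delta\ge q_k\pi_k$.

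Put $\ell=|D_k|$, so that $\ell\le2i$. If $\ell\le i$ then $s_\ell\le\delta$. Otherwise $s_\ell=\delta+s_{\ell-i}\le2\delta$. By induction, $|S_{k+1}|=s_\ell+|S_k|\le2\delta+4\pi_k\le4\delta$.

Crossing occurrences of $S_k$ lie in an open interval of length $|S_k|\le4\pi_k$ and are at least $\pi_k$ apart, which gives (a). By (H2), $S_{k+1}$ contains at least $5$ occurrences of $S_k$. This gives (b), and (c) follows from (b).
\end{proof}

\subsection{The hierarchy of the pattern}

\begin{algorithm}[H]
\caption{\textsf{Markers}}\label{alg:markers}
\begin{algorithmic}[1]
\State $S_0\gets\epsilon$
\For{$k=0,1,\dots$}
 \State $W\gets P^{(k)}$
 \If{$|W|\le3$ or $W$ is unary} $K\gets k$, $D_K\gets W$, $S_{K+1}\gets\gl W$, \textbf{stop}\EndIf
 \State $V\gets$ the last $\min(B,|W|)$ blocks of $W$
 \If{$V$ is unary} $D_k\gets$ the suffix of $W$ of the form $ba^e$ with $b\ne a$ and $e\ge B$
 \Else{} $D_k\gets$ the last $\min(2\per(V),|V|)$ blocks of $V$
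 \EndIf
 \State $S_{k+1}\gets\gl{D_k}$
\EndFor
\end{algorithmic}
\end{algorithm}

Call a suffix $Q$ of $P$ \emph{$k$-decisive} if it contains $S_k$ and $Q^{(k)}$ is a non-unary word of length at least $B$. Since $Q^{(k)}$ is a suffix of $P^{(k)}$, it can then be used in place of $W$ to determine $D_k$.

\begin{lemma}\label{lem:markers}
Algorithm~\ref{alg:markers} defines a hierarchy consisting of suffixes of $P$. Moreover:
\begin{enumerate}[\upshape(a)]
\item if $k+2\le K$ and a suffix $Q$ of $P$ is not $k$-decisive, then $h(Q)\le k+1$;
\item $K\le2\log M/\log(B/2)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P$ ends with $S_k$, then it ends with $\gl{D_k}$, because $D_k$ is a suffix of $P^{(k)}$. The markers get longer, so the algorithm stops. Condition (H1) is clear. For (H2), the word $ba^e$ has least period $e+1$.

In the other case let $q=\per(V)\ge2$, and note that $|V|\ge4$. We claim that $\per(D_k)=q$. This is clear if $D_k=V$. Otherwise $|D_k|=2q$. A smaller period of $D_k$ would yield, by the Fine--Wilf theorem~\cite{FW}, a period that properly divides $q$, and this would also be a period of $V$. So (H2) holds.

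We record a further property of this case.
\begin{itemize}
\item[$(*)$] Let $V$ be non-unary. If a suffix $Q$ of $P$ contains $S_{k+1}$ and $Q^{(k)}$ is a suffix of $V$, then $Q^{(k+1)}$ is unary. If $|V|>2q$, then $\gl V^{(k+1)}$ has length $\lfloor|V|/q\rfloor-2$.
\end{itemize}
Indeed, if $D_k=V$ then $Q^{(k+1)}$ is empty. Otherwise $D_k=uu$ with $|u|=q$. Shifting its last occurrence in $V$ to the left by multiples of $q$, for as long as it stays in $V$, gives further occurrences. There are no others, since occurrences are at least $q$ apart. Thus every block of $Q^{(k+1)}$ equals $\gl{uuu}$.

For (a), we may assume that $Q$ contains $S_{k+1}$. Then $Q^{(k)}$ contains $D_k$ and is not unary. So it has fewer than $B$ blocks and is a suffix of $V$, which is therefore not unary. By $(*)$ the word $Q^{(k+1)}$ is unary, and hence does not contain $D_{k+1}$.

For (b) it suffices to show that $q_kq_{k+1}\ge B/2$ whenever $k+2\le K$, because then $M\ge\pi_K\ge(B/2)^{\lfloor K/2\rfloor}$. This is clear if $q_k\ge B/4$, so let $q_k<B/4$. Then $V$ is not unary. Also $V\ne W$, for otherwise $(*)$ would stop the algorithm at level $k+1$. So $|V|=B$. By $(*)$, the non-unary word $P^{(k+1)}$ ends with some $ba^e$, where $b\ne a$ and $e\ge\lfloor B/q_k\rfloor-2$. At level $k+1$, either $D_{k+1}=ba^e$ or the new word $V$ contains $ba^e$. In both cases $q_{k+1}\ge e+1$, and so $q_kq_{k+1}\ge B-2q_k\ge B/2$.
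\end{proof}

\subsubsection*{The choice of $B$}
Let $L=\lceil\log M\rceil\le g$. Take for $B$ the largest power of two not exceeding $\max(8,(g/L)^{1/6})$, and put $\bar K=2\lceil L/\log(B/2)\rceil+1$. Then
\begin{equation}\label{eq:K}
K\le\bar K=\Oh(L),\qquad \bar KB^6=\Oh(g),\qquad \bar K=\Oh(\kappa^2).
\end{equation}
For the last estimate, if $L\le\sqrt g$ then $\log B=\Omega(\log g)$ and $\bar K=\Oh(\kappa)$. Otherwise $\log g=\Oh(\sqrt L)$, so $L=\Oh(\kappa^2)$.

\section{Markers in SLPs}\label{sec:slp}

In this section we are given a hierarchy of height $K\le\bar K$ whose strings have length at most $M$. All other strings have length $\Oh(gM)$.

\subsection{Fingerprints}
Let $p$ be a prime with $\lambda=\Theta(\log(gM))$ bits, larger than all letters and lengths, and let $x$ be a random nonzero residue modulo $p$. The \emph{fingerprint} of $X$ is
\[
\varphi(X)=\bigl(|X|,\;x^{|X|},\;x^{-|X|},\;f_X(x)\bigr),\qquad f_X(x)=\sum_iX[i]x^i,
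\]
with the last three coordinates taken modulo $p$. Since $f_{YZ}=f_Y+x^{|Y|}f_Z$, any two of $\varphi(Y)$, $\varphi(Z)$, $\varphi(YZ)$ give the third in constant time. We call this \emph{concatenation} or \emph{cancellation}.

An \emph{offset} is an integer $\ell$ stored together with $x^\ell$ and $x^{-\ell}$. Offsets can be added and subtracted in constant time. All positions passed to our subroutines are offsets, so we never exponentiate.

Strings are compared through the values $f_X(x)$. Until Section~\ref{sec:error} we assume that these comparisons are correct and that the denominators in Lemma~\ref{lem:toolbox} are nonzero.

\subsection{Factors of $D_k$}
If $|D_k|\le B$, then $D_k$ is given by the fingerprints of its blocks. Otherwise it is given by its form, the exponent $e$, and the fingerprints of $a$, $b$ and $\gl{a^e}$. A factor $U$ of $D_k$ is stored as an interval of $D_k$ together with $\varphi(\gl U)$.

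\begin{lemma}\label{lem:toolbox}
After $\Oh(B^6)$ preprocessing, and using two static dictionaries with $\Oh(B)$ keys, the following take constant time for factors $U,V$ of $D_k$.
\begin{enumerate}[\upshape(a)]
\item Given $\varphi(R)$, find a factor $G$ of $D_k$ with $|G|\le5$ and $\gl G=R$, if there is one.
\item Find the longest prefix and the longest suffix of $UV$ that are factors of $D_k$.
\item If $k<K$, list all suffixes $U'$ of $U$ such that $U'V$ begins with $D_k$. There are at most three.
\item Given an offset $\ell$, decide whether $U$ has a prefix $U'$ with $|\gl{U'}|=\ell$, and if so return $\varphi(\gl{U'})$, with its last coordinate written as a fraction. The same holds for suffixes.
\end{enumerate}
\end{lemma}
\begin{proof}
The lengths of the suffixes in (c) lie in $[0,|D_k|]$ and differ by at least $q_k\ge|D_k|/2$, so there are at most three.

Let $|D_k|\le B$. We tabulate the fingerprints of all factors. We also tabulate the answers to (b) and (c), spending $\Oh(B^2)$ time on each of the $\Oh(B^4)$ pairs of intervals. For (a) we use a dictionary of the fingerprints of the factors of length at most $5$. For (d) we use a dictionary that maps each occurrence of $S_k$ in $S_{k+1}$ to its rank.

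Now let $D_k$ be $a^e$, $ba^e$ or $a^eb$. In (a) there are $\Oh(1)$ strings to compare with. In (b) and (c) the answers are determined by comparing exponents, and only their fingerprints need comment. Each answer to (b) is one of $U$, $V$, $UV$, $a^e$, $D_k$. In (c) the block $b$ fixes the alignment, so $U'=U$, or $U'=\epsilon$, or $U'V=D_k$. In all cases concatenation and cancellation give the fingerprint.

For (d), write $a=uS_k$ and $\delta=|u|$, so that $\gl{a^i}=u^iS_k$. The only possible exponent $i$ of $a$ in $U'$ is found by a division, and $i\delta$ is found as an offset by a subtraction. Then $f_{u^i}(x)=f_u(x)(x^{i\delta}-1)/(x^\delta-1)$, and we glue on $b$ if necessary.
\end{proof}

The fractions from (d) are never stored. They only enter comparisons, which we do by cross-multiplication.

Let $\lev(\ell)$ be the largest $k\le K$ with $|S_k|\le\ell$. By Lemma~\ref{lem:spacing} we have $|S_{k+3}|\ge8\pi_k\ge2|S_k|$, so at most three marker lengths share a most significant bit. A table indexed by this bit gives $\lev(\ell)$ in constant time. It can be filled in as markers are added, in total time $\Oh(L)$.

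\subsection{Profiles}
For $k\le h(X)$, let $\first_k(X)$ and $\last_k(X)$ be the first and the last occurrence of $S_k$ in $X$. Let $\pre_k(X)$ and $\suf_k(X)$ be the longest prefix and the longest suffix of $X^{(k)}$ that are factors of $D_k$.

For $k<K$, let $\sigma_k$ be the second occurrence of $S_k$ in $S_{k+1}$, and let $D_k^-$ be $D_k$ without its first block. Thus $\gl{D_k^-}=S_{k+1}[\sigma_k\td|S_{k+1}|)$. We have $\sigma_{k-1}<\sigma_k$, since distinct occurrences of $S_k$ are at least $q_{k-1}\ge2$ blocks apart at level $k-1$. We put $\flag_k(X)=1$ if $1\le k<K$, $k\le h(X)$, and
\begin{equation}\label{eq:flag}
X[\first_{k-1}(X)\td\first_k(X))=S_{k+1}[\sigma_{k-1}\td\sigma_k)
\quad\text{and}\quad X^{(k)}\text{ begins with }D_k^-.
\end{equation}
Otherwise $\flag_k(X)=0$. Informally, the flag says that at this level $X$ starts like a copy of $S_{k+1}$ that lacks a short prefix.

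\begin{definition}
The \emph{profile} of $X$ consists of $\varphi(X)$, $h(X)$, a left half and a right half. The left half consists of the bit vector $(\flag_k(X))_k$ and an array indexed by $0,\dots,\bar K$. For $k\le h(X)$, entry $k$ of the array is
\[
\bigl(\varphi(X[0\td\first_k(X))),\ \pre_k(X)\bigr).
\]
The other entries are ignored. The right half is the mirror image. Its entries hold the fingerprint of $X[\last_k(X)+|S_k|\td|X|)$ and $\suf_k(X)$.
\end{definition}

The bit vector fits in $\Oh(1)$ words. The second component of an entry is a pointer to a factor, or a special value \textsf{full}, which at index $k$ stands for $D_k$. Arrays are never modified, and we access them through three operations:
\begin{itemize}
\item \textsf{Read} returns one entry.
\item \textsf{Const} creates an array whose entries all equal a given entry.
\item $\textsf{Splice}(A,k,\psi,A')$ creates an array that agrees with $A$ below index $k$. From index $k$ on it has the entries of $A'$, with the fingerprint $\psi$ concatenated on the left of their fingerprints (on the right, in right halves).
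\end{itemize}
A \emph{step} is one array operation or $\Oh(1)$ ordinary operations. A single letter has height $0$, and its profile is computed in $\Oh(1)$ steps by Lemma~\ref{lem:toolbox}(a).

Call a string $R$ a \emph{tail} if, for $j=\lev(|R|)$, it ends with $S_j$ and $R^{(j)}$ is a factor of $D_j$. Every suffix $R$ of a marker is a tail, because either $R=S_K$, or $R$ is a suffix of $S_{j+1}$ that ends with $S_j$. In the hierarchy of Algorithm~\ref{alg:markers} every suffix of $P$ is a tail, since $D_K=P^{(K)}$.

\begin{lemma}\label{lem:prefix}
Given the profile of $Z$ and an offset $0\le\ell\le|Z|$, in $\Oh(1)$ steps we can either return $\varphi(Z[0\td\ell))$ or correctly report that $Z[0\td\ell)$ is not a tail.
\end{lemma}
\begin{proof}
Let $R=Z[0\td\ell)$ and $j=\lev(\ell)$. If $j>h(Z)$, then $R$ is not a tail. Otherwise we use Lemma~\ref{lem:toolbox}(d) to look for a prefix $U'$ of $\pre_j(Z)$ with $|\gl{U'}|=\ell-\first_j(Z)$. If there is one, then $R=Z[0\td\first_j(Z))\gl{U'}$ and we return its fingerprint. If $R$ is a tail, then $U'=R^{(j)}$ is such a prefix.
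\end{proof}

\subsection{Crossing occurrences}
For the rest of this section $X=YZ$, the cut is $c=|Y|$, and the profiles of $Y$ and $Z$ are known.

Given $k$ and an offset $s$, we can \emph{test} in $\Oh(1)$ steps whether $s$ is a crossing occurrence of $S_k$. We check that $0\le s<c<s+|S_k|\le|X|$. We apply Lemma~\ref{lem:prefix} to $X[c\td s+|S_k|)$, and its mirror image to $X[s\td c)$. If either call returns no fingerprint, the answer is negative. Otherwise we compare the concatenation of the two fingerprints with $\varphi(S_k)$.

\begin{lemma}\label{lem:cross}
For any given $k\le K$, all crossing occurrences $s$ of $S_k$, together with the fingerprints $\varphi(X[0\td s))$, can be found in $\Oh(1)$ steps.
\end{lemma}
\begin{proof}
There are none for $k=0$. Let $k\ge1$ and $j=k-1$. By Lemma~\ref{lem:spacing}(b), a crossing occurrence $s$ of $S_k$ is of one of the three kinds below. We search for each kind, skipping those that require $S_j$ to occur in a string of height less than $j$.

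\emph{It contains occurrences of $S_j$ both inside $Y$ and inside $Z$.} Then it contains the occurrences $\last_j(Y)$ and $c+\first_j(Z)$. The word $G$ of blocks between these two is a factor of $D_j$, and $|G|\le5$ by Lemma~\ref{lem:spacing}(a). The profiles give $\varphi(\gl G)$, so Lemma~\ref{lem:toolbox}(a) either finds $G$ or excludes this kind. The occurrence of $D_j$ that corresponds to $s$ lies within $\suf_j(Y)\,G\,\pre_j(Z)$ and covers $G$. Let $U$ be the longest suffix of $\suf_j(Y)G$ that is a factor of $D_j$, and apply Lemma~\ref{lem:toolbox}(c) to $U$ and $\pre_j(Z)$. By Lemma~\ref{lem:derived}, each returned $U'$ gives an occurrence $s$ of $S_k$ with
\[
X[0\td s)\,\gl{U'}=Y\,Z[0\td\first_j(Z))\,S_j,
\]
and every occurrence of this kind is obtained. Cancellation gives $\varphi(X[0\td s))$. We keep the occurrences that are crossing.

\emph{It contains an occurrence of $S_j$ inside $Z$, but none inside $Y$.} Let $0=t_0<t_1<\cdots$ be the occurrences of $S_j$ in $S_k$. The first of the positions $s+t_i$ that is inside $Z$ equals $c+\first_j(Z)$. The earlier ones are crossing, so $1\le i\le4$. We test these four candidates for $s$. The fingerprints of $S_k[0\td t_i)$ are known from the first blocks of $D_j$. For a successful candidate, cancellation in $X[0\td s)\,S_k[0\td t_i)=Y\,Z[0\td\first_j(Z))$ gives $\varphi(X[0\td s))$.

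\emph{It contains an occurrence of $S_j$ inside $Y$, but none inside $Z$.} This is the mirror image of the previous kind. We obtain the fingerprint of the part of $X$ after the occurrence, and then $\varphi(X[0\td s))$ by cancellation from $\varphi(X)$.
\end{proof}

The \emph{near} occurrences of $S_k$ are the crossing ones, together with $\last_k(Y)$ and $c+\first_k(Z)$ when these exist. There are at most six of them, and they are consecutive occurrences in $X$. If $S_k$ occurs in $X$, then
\begin{equation}\label{eq:split}
X^{(k)}=Y^{(k)}\,G_1\cdots G_r\,Z^{(k)},\qquad r\le5,
\end{equation}
where the $G_i$ are the blocks between the near occurrences, and a side that does not contain $S_k$ is omitted. Lemma~\ref{lem:cross} and cancellation give the fingerprints of the $G_i$.

\begin{lemma}\label{lem:entry}
The height $h(X)$, any single entry of the profile of $X$, and any single flag of $X$ can each be computed in $\Oh(1)$ steps.
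\end{lemma}
\begin{proof}
By Lemma~\ref{lem:spacing}(c), one application of Lemma~\ref{lem:cross} determines $h(X)$. By symmetry, consider the left half. The position $\first_k(X)$ equals $\first_k(Y)$ if $k\le h(Y)$, and is the first near occurrence otherwise.

For $\pre_k(X)$ we use~\eqref{eq:split}. If $k\le h(Y)$ and $\pre_k(Y)\ne Y^{(k)}$, the answer is $\pre_k(Y)$. We detect this by comparing $|\gl{\pre_k(Y)}|$ with $\last_k(Y)-\first_k(Y)+|S_k|$. Otherwise we start from $\pre_k(Y)$, or from $\epsilon$ if $k>h(Y)$. We append $G_1,\dots,G_r$ and then $\pre_k(Z)$, if it exists, using Lemma~\ref{lem:toolbox}(a,b). As soon as the word ceases to be a factor of $D_k$, we stop and return its longest prefix that is one.

The flag $\flag_k(X)$ is determined by entries $k-1$ and $k$. The first condition in~\eqref{eq:flag} is one comparison of fingerprints. For the second, apply Lemma~\ref{lem:toolbox}(b) to the first block of $D_k$ and $\pre_k(X)$, and check whether the returned prefix is all of $D_k$.
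\end{proof}

\subsection{Skipping levels}
Prepending a short string $Y$ to $Z$ may complete occurrences of many markers at once. The flags tell us how many. For a position $s$, let $\reach(s)$ be the largest $k\le K$ such that $S_k$ occurs in $X$ at $s$.

\begin{lemma}\label{lem:reach}
Let $h=h(Y)<K$ and let $s$ be a crossing occurrence of $S_{h+1}$. Then $\reach(s)$ can be computed in $\Oh(1)$ steps.
\end{lemma}
\begin{proof}
We test directly those of the levels $h+2,h+3,h+4$ that do not exceed $K$. This settles the question unless $h+4\le K$ and $S_{h+4}$ occurs at $s$, so assume that this is the case. By Lemma~\ref{lem:spacing},
\[
c-s<|S_{h+1}|\le4\pi_{h+1}\le\pi_{h+3}.
\]
Suppose that $h+3\le j<K$ and that $S_{j+1}$ occurs at $s$. The next occurrence of $S_j$ after $s$ is then $s+\sigma_j\ge s+\pi_j>c$. Hence
\begin{equation}\label{eq:second}
c+\first_j(Z)=s+\sigma_j.
\end{equation}

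Now let $h+4\le k<K$, and suppose that $S_k$ occurs at $s$. We claim that $S_{k+1}$ occurs at $s$ if and only if $\flag_k(Z)=1$. Equation~\eqref{eq:second} holds for $j=k-1$. If $S_{k+1}$ occurs at $s$, it also holds for $j=k$, and both conditions in~\eqref{eq:flag} follow for $Z$.

Conversely, let $\flag_k(Z)=1$. From $s$ up to $c+\first_{k-1}(Z)$, the string $X$ reads $S_{k+1}[0\td\sigma_{k-1})$. By~\eqref{eq:flag} it continues with $S_{k+1}[\sigma_{k-1}\td\sigma_k)$ and then with $\gl{D_k^-}$. These three pieces form $S_{k+1}$, which proves the claim.

Therefore $\reach(s)$ is the least $k\ge h+4$ with $\flag_k(Z)=0$. We find it with $\Oh(1)$ operations on the bit vector.
\end{proof}

\begin{lemma}\label{lem:concat}
The profile of $YZ$ can be computed from the profiles of $Y$ and $Z$ in $\Oh(1)$ steps.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:entry} and symmetry, it remains to build the left half. Let $h=h(Y)$. Let $s_1<\dots<s_r$, $r\le4$, be the crossing occurrences of $S_{h+1}$, with $r=0$ if $h=K$. Put $\rho_0=h$ and $\rho_i=\max(\rho_{i-1},\reach(s_i))$. For $k>h$, an occurrence of $S_k$ begins with $S_{h+1}$, which does not occur in $Y$. So it is one of the $s_i$, or it is inside $Z$. There are four kinds of indices $k$.
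\begin{itemize}
\item $k<h$. Then $Y^{(k)}$ is a prefix of $X^{(k)}$ of length at least $|D_k|$. The entry of $X$ equals that of $Y$.
\item $\rho_{i-1}<k<\rho_i$. Then $\first_k(X)=s_i$, and $S_{k+1}$ occurs there. The entry is $(\varphi(X[0\td s_i)),\textsf{full})$.
\item $k>\rho_r$. All occurrences of $S_k$ are inside $Z$. The entry is that of $Z$, with $\varphi(Y)$ concatenated on the left.
\item $k\in\{\rho_0,\dots,\rho_r\}$. We compute the entry by Lemma~\ref{lem:entry}.
\end{itemize}
The array is thus assembled from left to right by $\Oh(1)$ calls to \textsf{Const} and \textsf{Splice}.

The flags with $k<h$ are those of $Y$, and the flags with $k>\rho_r+1$ are those of $Z$. For $\rho_{i-1}+1<k<\rho_i$ the flag is $0$, because $\first_{k-1}(X)=\first_k(X)$ whereas $\sigma_{k-1}<\sigma_k$. The remaining indices have the form $\rho_i$ or $\rho_i+1$, and for them we use Lemma~\ref{lem:entry}.
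\end{proof}

\section{Pattern matching}\label{sec:pm}

\begin{algorithm}[H]
\caption{\textsf{Match}: outline}\label{alg:match}
\begin{algorithmic}[1]
\State compute the hierarchy of Algorithm~\ref{alg:markers}, and its mirror version made of prefixes of $P$
\State replace the long nonterminals of the text by their prefixes and suffixes
\State compute all profiles in both hierarchies, bottom-up
\For{each rule $X\to YZ$ of the text} report the crossing occurrences of $P$\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Computing the hierarchy}
Profiles depend on the hierarchy, and we need profiles to compute the hierarchy. We interleave the two computations, and at each level we read only as much of $P$ as is necessary.

\begin{lemma}\label{lem:build}
The hierarchy of Algorithm~\ref{alg:markers}, with the tables of Lemma~\ref{lem:toolbox}, can be computed from the SLP for $P$ in $\Oh(g)$ steps, apart from building the dictionaries.
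\end{lemma}
\begin{proof}
We first list the rules in a suitable order, using the partial parse tree (cf.~\cite{Ryt}). Traverse the derivation tree of $P$ depth-first, from right to left. On reaching a nonterminal that has a terminal rule or is already listed, do not descend. Call the $i$-th such nonterminal $F_i$, list it if it is not yet listed, and then list a new rule $Q_i\to F_iQ_{i-1}$; for $i=1$ simply put $Q_1=F_1$. List any other nonterminal when its traversal ends. Cut the list after the last $Q_i$, which derives $P$.

Each nonterminal is expanded at most once, so the list has $\Oh(m)$ rules, in topological order. Each $Q_i$ is a suffix of $P$. Everything listed before $Q_i$ is a factor of $Q_i$, and $F_i$ is a letter or a factor of $Q_{i-1}$.

We work in stages $k=0,\dots,K$. At the start of stage $k$ we know $D_0,\dots,D_{k-1}$. We use the provisional hierarchy of height $k$ whose top word is empty. We scan the list from its beginning and compute the profile of each nonterminal $X$ that we meet.

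If $h(X)<k$, this profile does not depend on $D_k$ or on later levels. We keep it for good and delete $X$ from the list. Thus the profiles of the children of $X$ are always available: they are final, or they were computed earlier in the same stage.

If $h(X)=k$, we record~\eqref{eq:split} as a rule of a grammar for $X^{(k)}$; a letter at stage $0$ is its own derived word. From the corresponding data of the children we compute in constant time:
\begin{itemize}
\item the length of $X^{(k)}$;
\item its last block $a$, its maximal unary suffix $a^e$, and $\varphi(\gl{a^e})$;
\item the block preceding this suffix, if there is one.
\end{itemize}

The scan stops at the first $k$-decisive $Q_i$, or else at the end of the list, where $Q_i=P$. In both cases $Q_i^{(k)}$ can replace $W$ in Algorithm~\ref{alg:markers}. We remove empty and unit rules from the recorded grammar and extract the last $\min(B,|Q_i^{(k)}|)$ blocks. This takes time linear in $B$ plus the number of scanned rules. We now know $D_k$, and we build its tables. By~\eqref{eq:K}, the tables cost $\Oh(g)$ over all stages.

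It remains to bound the total length of the scans. Suppose that $X$ is first scanned in stage $k$, that this stage stops at $Q_i$, and that $k+3\le K$. The string $Q_{i-1}$ is not $k$-decisive: either the scan went past it, or it had been deleted and does not contain $S_k$. In the final hierarchy, Lemma~\ref{lem:markers}(a) gives $h(Q_{i-1})\le k+1$, and hence also $h(F_i)\le k+1$. By Lemma~\ref{lem:spacing}(c) we get $h(X)\le h(Q_i)\le k+2$. So $X$ is deleted the first time it is scanned in a stage numbered $k+3$ or more. Each rule is therefore scanned at most four times, which is trivially true also when $k+3>K$.
\end{proof}

\subsection{Finding the occurrences}

\begin{lemma}\label{lem:final}
After $\Oh(m)$ preprocessing, given the profiles of $Y$ and $Z$ in both hierarchies, the crossing occurrences of $P$ in $YZ$ can be computed in $\Oh(1)$ steps, as $\Oh(1)$ disjoint arithmetic progressions.
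\end{lemma}
\begin{proof}
A single offset $s$ can be tested as it was for markers. Every suffix of $P$ is a tail in the first hierarchy, so Lemma~\ref{lem:prefix} handles the part to the right of the cut. Its mirror image in the second hierarchy handles the part to the left.

To find the candidates we use only the first hierarchy. Write $P=\alpha\gl{D_K}$, so that $|\alpha|=\first_K(P)$. We obtain $\varphi(\alpha)$ by cancellation. A crossing occurrence of $P$ contains an occurrence of $S_K$. Since it extends across the cut, it contains a near one. If $|D_K|\le3$, we align each of the at most $6$ near occurrences with each of the at most $4$ occurrences of $S_K$ in $P$, and test all resulting positions.

Otherwise $D_K=a^e$. Write $a=uS_K$ and $\delta=|u|$. A crossing occurrence of $P$ gives an occurrence of $a^e$ within the factor $\suf_K(Y)\,G_1\cdots G_r\pre_K(Z)$ of~\eqref{eq:split}. This factor has $\Oh(1)$ maximal runs of $a$. Consider a run of length $\ell\ge e$, and let $t$ be the position in $YZ$ at which it starts; we know $t$ as an offset. The candidates coming from this run are
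\[
t-|\alpha|+i\delta,\qquad 0\le i\le\ell-e.
\]
We test the candidate with $i=0$ directly.

For $i\ge1$, the string $\gl{a^e}$ occurs at $t+i\delta$. It is preceded by $u$, and $S_K$ occurs at $t+(i-1)\delta$. If $|\alpha|\ge\delta$, the candidate is not an occurrence, since otherwise $\first_K(P)\le|\alpha|-\delta$. If $|\alpha|<\delta$, it is an occurrence exactly when $\alpha$ is a suffix of $u$, that is, when $\alpha=P[\delta\td\delta+|\alpha|)$. This depends only on $P$. We decide it once, computing the fingerprint of the right-hand side by two descents in the SLP for $P$.

Thus either all or none of the candidates with $i\ge1$ are occurrences. In the former case we report those that lie in the open interval $(c-M,c)$.
\end{proof}

\subsubsection*{Long nonterminals}
The length $N$ need not fit in $\Oh(1)$ words, so we shorten the nonterminals of the text. We first compute $\min(|X|,M)$ for all of them. If $|X|<M$, let $X^{\mathrm p}=X$. Otherwise $X\to YZ$, and we let $X^{\mathrm p}=Y^{\mathrm p}$ if $|Y|\ge M$, and $X^{\mathrm p}\to YZ^{\mathrm p}$ if $|Y|<M$. By induction, $X^{\mathrm p}$ is a prefix of $X$ whose length lies between $\min(|X|,M)$ and $nM$. Suffixes $X^{\mathrm s}$ are defined symmetrically.

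We compute profiles only for these $\Oh(n)$ nonterminals. For a rule $X\to YZ$ we apply Lemma~\ref{lem:final} to $Y^{\mathrm s}$ and $Z^{\mathrm p}$, and store the progressions relative to the cut.

\subsubsection*{Positions of occurrences}
Our representation is the text SLP with these progressions attached to its rules. Each occurrence of $P$ in $T$ is a crossing occurrence for exactly one node of the derivation tree, namely the lowest node that contains it. So the representation describes each occurrence exactly once. The number of occurrences in a nonterminal, and the first and the last of them, are computed bottom-up with $\Oh(1)$ arithmetic operations per rule.

\subsection{Error probability}\label{sec:error}
Consider the ideal run, in which comparisons and dictionary searches are decided on the strings themselves. This run does not depend on $x$. Count a search as a comparison with every key, and include all pairs of keys. Then the run compares $\Oh(g^2)$ pairs of strings, each of length $\Oh(gM)$. Letters are nonzero modulo $p$, so distinct strings have distinct polynomials, and these agree at $\Oh(gM)$ points. Each of the $\Oh(\bar K)$ denominators $x^\delta-1$ has at most $M$ roots. For all other $x$ the real run coincides with the ideal one, by induction on its steps. The error probability is thus $\Oh(g^3M/p)$, which is below $g^{-\gamma}/2$ for a suitable $\lambda=\Theta(\log(gM))$.

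There are $\Oh(\bar K)$ dictionaries, each with $\Oh(B)$ keys smaller than $p$. A random function of the form $y\mapsto(zy\bmod p)\bmod B'$, with a suitable $B'=\Theta(B^2)$, is injective on such a set with probability at least $1/2$~\cite{FKS}. So $\Oh(\bar K+\log g)$ attempts in total suffice with probability $1-g^{-\gamma}/2$. Each attempt costs $\Oh(B^2)$, which gives $\Oh(g)$ overall. We stop the algorithm if it exceeds its time bound. We have proved the following.

\begin{theorem}\label{thm:steps}
Algorithm~\ref{alg:match} makes $\Oh(n+m)$ steps, and with probability at least $1-(n+m)^{-\gamma}$ it returns a representation of all occurrences.
\end{theorem}

If arrays are simply copied, a step takes time $\Oh(\bar K)=\Oh(\kappa^2)$. For polynomial $M$ this is constant, which proves Theorem~\ref{thm:main}(i).

\section{Improving running time}\label{sec:arrays}

It remains to implement the arrays. We use trees with path copying~\cite{DSST}, and we pack the edges leaving a node into $\Oh(1)$ words. Let $d=\max(2,\min(\bar K+1,\lfloor w/\lambda\rfloor))$.

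\begin{lemma}\label{lem:arrays}
After $\Oh(d)$ preprocessing, each of \textsf{Read}, \textsf{Const} and \textsf{Splice} takes time $\Oh(1+\log\bar K/\log d)$.
\end{lemma}
\begin{proof}
An array is a complete $d$-ary tree of depth $\lceil\log_d(\bar K+1)\rceil$, whose subtrees may be shared. Each edge carries a fingerprint, called its \emph{tag}. Leaf $k$ holds the pointer of entry $k$. The fingerprint of this entry is the concatenation of the tags on the path from the root to the leaf, taken in the opposite order in right halves. By induction on the rules, all entries that arise for a string $X$, including the ignored ones, are fingerprints of strings of length at most $|X|$. So the same holds for the tags.

A node stores five vectors of $d$ fields: the four coordinates of its tags, and the pointers to its children. Choose $\beta=\Theta(\lambda)$ such that $p^2+p$ and all pointers are below $2^\beta$, and give each field $3\beta$ bits. A vector then fits in $\Oh(1)$ words.

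We can concatenate one fingerprint to all tags of a node, on either side, in constant time. Indeed, by the formula $f_{YZ}=f_Y+x^{|Y|}f_Z$, it suffices to add vectors, multiply a vector by a scalar, copy a scalar into all fields, and reduce all fields modulo $p$. The first three are single arithmetic operations, given the precomputed vector of ones. For the last we use division by multiplication~\cite{GM}. With $\mu=\lceil2^{2\beta}/p\rceil$ and $0\le v<2^\beta$ we have
\[
0\le\frac{v\mu}{2^{2\beta}}-\frac vp<2^{-\beta}<\frac1p,
\qquad\text{so}\qquad
\Bigl\lfloor\frac{v\mu}{2^{2\beta}}\Bigr\rfloor=\Bigl\lfloor\frac vp\Bigr\rfloor .
\]
As $v\mu<2^{3\beta}$, one multiplication, one shift and one mask give all the quotients. We then subtract $p$ times the vector of quotients.

\textsf{Read} follows one path. \textsf{Const} creates one node per depth, all of whose children coincide. It puts the given fingerprint on the edges of the root, and $\varphi(\epsilon)$ on the other edges.

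$\textsf{Splice}(A,k,\psi,A')$ descends towards leaf $k$ in both trees at once. It carries a pending fingerprint for each tree, initially $\varphi(\epsilon)$ and $\psi$. At a pair of nodes, it concatenates the pending fingerprints to copies of the respective tags. Suppose that the path continues to child $i$. The new node takes its children before $i$, with their updated tags, from the first node, and its children after $i$ from the second. This is done by masking. Child $i$ gets the tag $\varphi(\epsilon)$ and is built recursively, with the two updated $i$-th tags as the pending fingerprints. At the last level, child $i$ is instead taken from the second node, with its updated tag. The tags on every path then concatenate to the required fingerprint, and each level takes constant time.
\end{proof}

\subsubsection*{Main proof}
By Theorem~\ref{thm:steps}, Lemma~\ref{lem:arrays} and~\eqref{eq:K}, the running time is $\Oh(g(1+\log\bar K/\log d))$, where $\log\bar K=\Oh(\log\kappa)$. If $M\le g$ or $d=\bar K+1$, this is $\Oh(g)$. Otherwise $\lambda=\Oh(\log M)$ and $\log d=\Omega(\log(2+w/\log M))$, which gives the bound of Theorem~\ref{thm:main}. Parts (i) and (iii) are immediate. For (ii), note that $\kappa\le2+\log M$ and $w/\log M\ge\log^\varepsilon M$.\qed

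\begin{thebibliography}{99}
\bibitem{ABR} S.~Alstrup, G.~S. Brodal, T.~Rauhe. Pattern matching in dynamic texts. SODA 2000.
\bibitem{DSST} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.} 38, 1989.
\bibitem{Dur} F.~Durand. A characterization of substitutive sequences using return words. \emph{Discrete Math.} 179, 1998.
\bibitem{FW} N.~J. Fine, H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16, 1965.
\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM} 31, 1984.
\bibitem{FWi} M.~L. Fredman, D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{GG} M.~Ganardi, P.~Gawrychowski. Pattern matching on grammar-compressed strings in linear time. SODA 2022. arXiv:2111.05016.
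\bibitem{GKPR} L.~G\k{a}sieniec, M.~Karpi\'nski, W.~Plandowski, W.~Rytter. Randomized efficient algorithms for compressed strings: the finger-print approach. CPM 1996.
\bibitem{Gaw} P.~Gawrychowski. Pattern matching in Lempel--Ziv compressed strings: fast, simple, and deterministic. ESA 2011.
\bibitem{GKKLS} P.~Gawrychowski, A.~Karczmarz, T.~Kociumaka, J.~\L\k{a}cki, P.~Sankowski. Optimal dynamic strings. SODA 2018.
\bibitem{GM} T.~Granlund, P.~L. Montgomery. Division by invariant integers using multiplication. PLDI 1994.
\bibitem{Jez} A.~Je\.z. Faster fully compressed pattern matching by recompression. \emph{ACM Trans. Algorithms} 11(3), 2015. arXiv:1111.3244.
\bibitem{KR} R.~M. Karp, M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.} 31, 1987.
\bibitem{KRS} M.~Karpi\'nski, W.~Rytter, A.~Shinohara. Pattern-matching for strings with short descriptions. CPM 1995.
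\bibitem{Lif} Y.~Lifshits. Processing compressed texts: a tractability border. CPM 2007.
\bibitem{LN} M.~Lohrey, S.~Natterer. String straight-line program equivalence in NC. arXiv:2612.50042.
\bibitem{MST} M.~Miyazaki, A.~Shinohara, M.~Takeda. An improved pattern matching algorithm for strings in terms of straight-line programs. CPM 1997.
\bibitem{PP} B.~Porat, E.~Porat. Exact and approximate pattern matching in the streaming model. FOCS 2009.
\bibitem{Ryt} W.~Rytter. Application of Lempel--Ziv factorization to the approximation of grammar-based compression. \emph{Theoret. Comput. Sci.} 302, 2003.
\end{thebibliography}

\end{document}
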